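\documentclass[twocolumn,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\hr}{\hat{\mathbf{r}}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\ep}{\bm{\varepsilon}}
\begin{document}

\title{Exact Instantons between Synthetic Topological Vacua of Yang-Mills Fields with Six Atomic Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Instantons are the self-dual Yang-Mills fields that connect vacua of different topological number. Synthetic vacua have been observed with a Bose-Einstein condensate, but without the transitions between them, and the standard construction of a charge-$n$ instanton as a Berry connection takes $2n+2$ levels. Here we prove that six levels suffice for every $n$. Each spherically symmetric multi-instanton is exactly the Berry connection of a degenerate doublet in a smooth six-level Hamiltonian with a constant gap. For one instanton of each charge we give this Hamiltonian in closed form. Among time-reversal-invariant Hamiltonians, six is the minimum for all $n\ge2$. One adiabatic cycle takes the atoms from the trivial vacuum to the vacuum of number $n$ and records $n$ in their spin texture. Six levels also support an infinite periodic chain of instantons.
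\end{abstract}
\maketitle

\emph{Introduction.}---The classical ground state of a non-Abelian gauge theory is not unique. An SU(2) Yang-Mills field has infinitely many topological vacua (TV), all with zero field strength, labeled by an integer topological number (TN)~\cite{JR,CDG}. They are joined by instantons, the self-dual solutions in Euclidean time that govern tunneling and underlie the $\theta$ vacuum~\cite{BPST,tHooft}. Any single vacuum can be removed by a gauge transformation. The gauge-invariant quantity is the change of TN along a history, so a simulation of TV is incomplete without the transitions.

Li \emph{et al.}~\cite{Li} proposed to synthesize TV with two nearly degenerate dressed states of a three-level atom. They measured the spin textures of TN $1$ and $2$ in a Bose-Einstein condensate (BEC), with position treated as a control parameter, and left instantons as a goal. The single instanton is known to be the Berry connection of a four-level system~\cite{Avron,Soo,Hwang}, whose curvature has been measured with cold atoms~\cite{Sugawa}. For charge $n$, the Atiyah-Drinfeld-Hitchin-Manin (ADHM) construction~\cite{ADHM} gives a Berry connection in $2n+2$ levels~\cite{Inoue}. The universal-connection theorem of Narasimhan and Ramanan~\cite{NR} removes the dependence on $n$ but uses a large space, 360 levels in its original form. To our knowledge, the smallest number of levels that can carry a multi-instanton has not been determined.

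In this work, we show that an exact instanton of any charge fits in six levels. The doublet is exactly degenerate, and its field strength is exactly self-dual everywhere. We prove that six is optimal when the degeneracy is protected by time reversal, and that three levels allow no change of TN at all. Our results are theoretical.

\emph{Topological vacua of the Yang-Mills fields.}---We set $\hbar=1$, use dimensionless coordinates, and write the field strength as $F=dA-iA\wedge A$. A vacuum is a potential $\mathbf A=iU^\dagger\nabla U$, with $U(\br)\in\mathrm{SU}(2)$ constant at infinity. Its TN is
\begin{equation}
n=\frac{1}{24\pi^2}\int d\br\,\epsilon_{ijk}\,\mathrm{Tr}\,
(U^\dagger\partial_iU\,U^\dagger\partial_jU\,U^\dagger\partial_kU).
\end{equation}
With $r=|\br|$, $\hr=\br/r$, and $\sigma_r=\hr\cdot\bs$, the spherically symmetric vacua are
\begin{equation}\label{hedgehog}
U=e^{-if(r)\sigma_r},\qquad n=[f(0)-f(\infty)]/\pi .
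\end{equation}
Those of Ref.~\cite{Li} have $f=2n\arctan(1/r)$.

An instanton of charge $n$ is a field on $(\br,t)\in\mathbb R^4$ with finite action and self-dual $F$, for a suitable orientation. In the temporal gauge it connects vacua whose TNs differ by $n$. It extends smoothly to $S^4=\mathbb R^4\cup\{\infty\}$, and we require the same of the atomic Hamiltonian. We take $n>0$, since reversing $t$ reverses the charge. In the laboratory, the Euclidean time $t$ is a parameter to be swept.

\emph{Artificial gauge fields for Kramers doublets.}---Consider $2M$ atomic levels grouped into $M$ pseudospin doublets. For a unit vector $\bc(t,r)\in\mathbb C^M$, define the $2M\times2$ matrix
\begin{equation}\label{frame}
v=\re\bc\otimes\sigma_0+\im\bc\otimes J,\qquad J=i\sigma_r .
\end{equation}
Its columns are orthonormal. They are the ground states of the laser-atom Hamiltonian $H_{\rm AL}=\Omega(1-vv^\dagger)$, that is,
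\begin{equation}\label{H}
H_{\rm AL}=\Omega\big[1-\re(\bc\bc^\dagger)\otimes\sigma_0-\im(\bc\bc^\dagger)\otimes J\big].
\end{equation}
The eigenvalues are $0$ and $\Omega>0$ at every point. This Hamiltonian commutes with the time reversal $\mathcal T=1\otimes i\sigma_y\mathcal K$, where $\mathcal K$ is complex conjugation and $\mathcal T^2=-1$. The ground doublet is thus a Kramers pair.

Atoms that follow the doublet adiabatically feel the gauge potential $A=iv^\dagger dv$ and a geometric scalar potential~\cite{WZ,Dalibard}. The latter is a Hermitian $2\times2$ matrix invariant under $\mathcal T$. It is therefore proportional to $\sigma_0$, and a state-independent potential can cancel it.

The gauge potential depends on $\bc$ only through a real one-form and a complex function on the $(t,r)$ half plane,
\begin{equation}\label{aPhi}
a=\im(\bc^\dagger d\bc),\qquad \Phi=\bc^\top\bc .
\end{equation}
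Indeed, as derived in the Supplemental Material (SM),
\begin{equation}\label{A}
A=-a\sigma_r+\frac{\re\Phi-1}{2}(\hr\times d\hr)\cdot\bs-\frac{\im\Phi}{2}\,d\hr\cdot\bs ,
\end{equation}
which is Witten's spherically symmetric ansatz~\cite{Witten}. His instantons of charge $n$ are the 't~Hooft solutions centered on the time axis~\cite{JNR}. Their ADHM form~\cite{ADHM,Atiyah} is Eq.~\eqref{frame} with $\bc=\mathbf Z/|\mathbf Z|$ and
\begin{equation}\label{Z}
\mathbf Z=\Big(1,\frac{\rho_1}{w-t_1},\dots,\frac{\rho_n}{w-t_n}\Big)^{\!\top},\quad w=t+ir .
\end{equation}
Here the centers $t_j$ are distinct real numbers and the sizes $\rho_j$ are positive. We take the self-duality of these fields from the cited works. This representation occupies $2n+2$ levels.

\emph{Realizing instantons with six levels.}---Our main result is the following.

\emph{For every $n$ and all $t_j,\rho_j$, there is a six-level Hamiltonian of the form~\eqref{H}, smooth on $S^4$, whose ground doublet has the instanton~\eqref{Z} as its Berry connection.}

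By Eq.~\eqref{A}, we need a unit vector $\bc'\in\mathbb C^3$ with the same $a$ and $\Phi$ as $\bc$. For $r>0$ the ratio $\rho_1/(w-t_1)$ is not real, so $|\Phi|<1$. We can then define
\begin{equation}\label{sb}
s=\sqrt{1-|\Phi|^2},\qquad
b=\frac1s\Big[a-\frac{\im(\Phi^*d\Phi)}{2(1+s)}\Big].
\end{equation}
Let $\ep\in\mathbb C^3$ be a unit vector with $\ep^\top\ep=0$, and set
\begin{equation}\label{cprime}
\bc'=\sqrt{\frac{1+s}{2}}\;\ep+\frac{\Phi}{\sqrt{2(1+s)}}\;\ep^* .
\end{equation}
This vector is normalized and reproduces $\Phi$ for any such $\ep$. It reproduces $a$ if and only if
\begin{equation}\label{abelian}
\im(\ep^\dagger d\ep)=b .
\end{equation}
The non-Abelian problem in four dimensions has become an Abelian one in two.

To solve Eq.~\eqref{abelian}, we take
\begin{align}
\ep&=e^{i\lambda}(\be_1+i\be_2)/\sqrt2,\label{eps}\\
\be_1&=(u\cos\varphi,\;u\sin\varphi,\;-\sqrt{1-u^2})^\top,\nonumber\\
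\be_2&=(-\sin\varphi,\;\cos\varphi,\;0)^\top,\nonumber
\end{align}
with $|u|<1$. Then $\im(\ep^\dagger d\ep)=d\lambda-u\,d\varphi$. The half plane is simply connected, so it is enough to satisfy
\begin{equation}\label{area}
d\varphi\wedge du=db
\end{equation}
and to obtain $\lambda$ by integrating the closed form $b+u\,d\varphi$.

We map the half plane, including $r=0$ and infinity, onto the closed unit disk by
\begin{equation}\label{Y}
(Y_1,Y_2)=\frac{(2t,\;t^2+r^2-1)}{t^2+r^2+1}.
\end{equation}
Although Eq.~\eqref{sb} divides by $s$, which vanishes on the boundary, we show in SM that $db=\beta\,dY_1\wedge dY_2$ with $\beta$ smooth on the closed disk. For any constant $K>\max|\beta|$, the functions
\begin{equation}\label{solution}
\varphi=KY_1,\qquad u=\frac1K\int_0^{Y_2}\beta(Y_1,Y')\,dY'
\end{equation}
solve Eq.~\eqref{area} with $|u|<1$. We also show in SM that the resulting Hamiltonian is smooth at $r=0$ and at infinity, which completes the proof.

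A larger charge is thus absorbed by a faster rotation of $\ep$ among the same three doublets. Rapidly winding phases are also the device behind the general theorem of Ref.~\cite{NR}. Here a single winding angle is enough.

\emph{A closed form for every topological number.}---The integrations can be done explicitly for
\begin{equation}\label{cyclic}
t_j=-\cot\frac{\pi j}{n+1},\qquad \rho_j=\Big(\sin\frac{\pi j}{n+1}\Big)^{-1}.
\end{equation}
Write $\zeta=(w-i)/(w+i)=\varrho e^{i\psi}$, and let
\begin{equation}
G=\sum_{k=0}^n\varrho^{2k},\qquad \mu=\frac1G\sum_{k=0}^nk\varrho^{2k}.
\end{equation}
In a convenient gauge, $\Phi=(n+1)\zeta^n/G$ and $a=\mu\,d\psi$. Equation~\eqref{sb} then gives
\begin{equation}\label{B}
b=B\,d\psi,\qquad B=\frac n2-\frac{n/2-\mu}{s},
\end{equation}
and we prove in SM that $0\le B\le n/2$. With $\xi_1+i\xi_2=\sqrt{2B}\,e^{i\psi}$, the solution is
\begin{equation}\label{closed}
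\varphi=\sqrt{n+1}\,\xi_1,\quad u=\frac{\xi_2}{\sqrt{n+1}},\quad \lambda=\frac{\xi_1\xi_2}{2}.
\end{equation}
Equations~\eqref{H}, \eqref{cprime}, \eqref{eps}, and \eqref{closed} give every matrix element in elementary functions. For $n=1$ we find $B=0$, so one doublet decouples and the known four-level model is recovered.

\emph{Minimal number of levels.}---Let $N$ be the number of levels of a smooth Hamiltonian on $S^4$ with an isolated doublet. We prove three bounds in SM.

(i) If $N\le3$, the doublet cannot change the TN, whether or not its field is self-dual.

(ii) If $N=4$ and the Hamiltonian has a time-reversal symmetry with $\mathcal T^2=-1$, a nonzero self-dual field is a single instanton.

(iii) For $n\ge2$, the instanton~\eqref{cyclic} is not the Berry connection of any four-level Hamiltonian, with or without symmetry.

Bound (i) shows that the three-level setting of Ref.~\cite{Li} must be enlarged to reach instantons. Since $\mathcal T^2=-1$ forces $N$ to be even, bound (ii) and our construction determine the minimum for Kramers doublets. The fewest levels that support an exact instanton of charge $n$ are
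\begin{equation}
N_{\min}=\begin{cases}4,& |n|=1,\\ 6,&|n|\ge2 .\end{cases}
\end{equation}
Without time reversal, bound (iii) leaves five or six as the minimum for the instantons~\eqref{cyclic} with $n\ge2$. We have not excluded five.

\emph{Measuring the topological number.}---At $t=\pm\infty$ the Hamiltonian takes one and the same value, independent of $\br$. Sweeping $t$ is therefore a closed cycle that starts and ends in a fixed doublet. It can be run in a finite laboratory time $0\le\tau\le T$ by setting $t=-\cot(\pi\tau/T)$. Suppose that $\br$ is a control parameter, or that the atoms hardly move during the sweep. By the adiabatic theorem~\cite{Kato}, an initial pseudospin $\chi$ becomes $U(\br)\chi$, up to an error $O(1/\Omega T)$ that is uniform on any bounded region. There is no dynamical phase, and
\begin{equation}\label{holonomy}
U(\br)=e^{-if(r)\sigma_r},\quad f(r)=-\frac12\int dt\,\partial_r\ln|\mathbf Z|^2 .
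\end{equation}
This is the Atiyah-Manton holonomy~\cite{AM,Harland}, now generated within six levels.

We show in SM that $f(0)=n\pi$ and $f(\infty)=0$. In the frame that is parallel along $t$, the atoms therefore start in the vacuum $\mathbf A=0$ and end in the vacuum $\mathbf A=iU^\dagger\nabla U$ of TN $n$. A uniformly polarized BEC acquires the spin texture $U\sigma_zU^\dagger$, whose Hopf index is $n$. The tomography of Ref.~\cite{Li} applies directly to this texture, and the measured index now equals the gauge-invariant charge of the transition.

\emph{Instanton arrays and real-space couplings.}---The construction also applies to Eq.~\eqref{Z} with infinitely many equally spaced centers of equal size. This is the Harrington-Shepard solution~\cite{HS}, which has one instanton per period. Its ADHM representation has infinitely many levels. In SM we obtain it from a six-level Hamiltonian that is periodic in $t$.

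In real space, Eq.~\eqref{closed} calls for coupling profiles that are smooth but structured in three dimensions. If only the transition between vacua is wanted, simple beams are enough. Take three doublets $g_1,g_2,e$ and
\begin{align}
H&=\Omega\big(|e\rangle\langle g_1|\otimes\sigma_0-|e\rangle\langle g_2|\otimes Q\big)+\text{H.c.},\nonumber\\
Q&=\begin{pmatrix}t+iz& i(x-iy)^n\\ i(x+iy)^n& t-iz\end{pmatrix}.
\end{align}
The two columns of $(Q,\sigma_0,0)^\top$ are exact dark states, with a gap of at least $\Omega$. Assume that the transitions are addressed separately. Each nonuniform entry is then the Raman product of a plane wave and a copropagating beam $(x\pm iy)^ne^{ikz}$ or $ze^{ikx}$, all of which solve the Helmholtz equation.

The resulting field is the single instanton pulled back by the map $(x+iy,z)\mapsto((x+iy)^n,z)$. This map has degree $n$, so the final vacuum has TN $n$. Vortex beams have been used in a similar way to raise the charge of optically imprinted skyrmions~\cite{Parmee}. By bound (ii), this simpler history is self-dual only for $n=1$.

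\emph{Conclusion.}---We have shown that the vacuum of any TN can be reached along an exact Yang-Mills instanton with six atomic levels, and that Kramers doublets cannot do this with fewer when $|n|\ge2$. The Hamiltonians can be implemented in parameter space in any fully controlled six-level system. We have not designed their optical synthesis in real space, and we have not treated instantons without spherical symmetry. As in Ref.~\cite{Li}, the gauge field is a classical background. The scheme reproduces the tunneling path, while the tunneling amplitude of a quantized field remains outside its scope.

\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Supplemental Materials:\\ Exact Instantons between Synthetic Topological Vacua of Yang-Mills Fields\\ with Six Atomic Levels}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Theoretical scheme}

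\subsection{Gauge field of a spherically symmetric doublet}

Differentiating Eq.~\eqref{frame} gives $dv=\re d\bc\otimes\sigma_0+\im d\bc\otimes J+\im\bc\otimes dJ$. We have $J^\dagger=-J$, $J^2=-1$, $\re\bc\cdot\im\bc=\im\Phi/2$, and $|\im\bc|^2=(1-\re\Phi)/2$. Hence
\begin{equation}
v^\dagger dv=aJ+\tfrac12\im\Phi\,dJ-\tfrac12(1-\re\Phi)\,J\,dJ .
\end{equation}
Since $J\,dJ=-i(\hr\times d\hr)\cdot\bs$, this is Eq.~\eqref{A}. The field strength is~\cite{Witten}
\begin{equation}\label{F}
F=-\sigma_r\Big(da+\frac{s^2}{2}\,dS\Big)
+\frac12\re D\Phi\wedge(\hr\times d\hr)\cdot\bs
-\frac12\im D\Phi\wedge d\hr\cdot\bs ,
\end{equation}
where $D\Phi=d\Phi-2ia\Phi$ and $dS$ is the area form of the unit sphere.

A phase change $\bc\to e^{i\Lambda}\bc$ multiplies $v$ on the right by $e^{\Lambda J}$ and leaves $H_{\rm AL}$ unchanged. Under this gauge transformation,
\begin{equation}
a\to a+d\Lambda,\qquad \Phi\to e^{2i\Lambda}\Phi,\qquad b\to b+d\Lambda .
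\end{equation}
The last relation uses $|\Phi|^2/(1+s)=1-s$. Thus $db$ is gauge invariant. Taking $\lambda\to\lambda+\Lambda$ gives $\bc'\to e^{i\Lambda}\bc'$, so we may check the construction in any local gauge.

\subsection{Reduction to three doublets}

Write Eq.~\eqref{cprime} as $\bc'=\alpha\ep+\gamma\ep^*$, with $\alpha^2=(1+s)/2$ and $\gamma=\Phi/2\alpha$. Then $|\gamma|^2=(1-s)/2$. From $\ep^\top\ep=0$ and $\ep^\dagger\ep=1$ we get $|\bc'|^2=\alpha^2+|\gamma|^2=1$ and $\bc'^\top\bc'=2\alpha\gamma=\Phi$. Because $\ep^\top d\ep=0$, the cross terms in $\bc'^\dagger d\bc'$ vanish, and
\begin{equation}
\im(\bc'^\dagger d\bc')=(\alpha^2-|\gamma|^2)\im(\ep^\dagger d\ep)+\im(\gamma^*d\gamma)
=s\im(\ep^\dagger d\ep)+\frac{\im(\Phi^*d\Phi)}{2(1+s)} .
\end{equation}
This equals $a$ exactly when Eq.~\eqref{abelian} holds. All these expressions are smooth for $r>0$, including at the zeros of $\Phi$.

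\subsection{Regularity on the time axis and at infinity}

We use Whitney's theorem that a smooth even function of $r$ is a smooth function of $r^2$, also in the presence of parameters~\cite{Whitney}. Near a finite point of the axis $r=0$, the pair $(t,r^2)$ is a smooth coordinate system on the closed disk~\eqref{Y}. Near infinity we use $w'=-1/w$ with the same $\hr$. This is a smooth chart of $S^4$ and sends $\mathbf Y$ to $-\mathbf Y$, so the argument below applies there unchanged.

\emph{Local gauge.} Near a finite point of the axis, multiply $\mathbf Z$ by $\prod_j(w-t_j)$. The components become real polynomials with no common zero. Near infinity, $\mathbf Z$ is already a nonvanishing real rational function of $w'$. In both cases $\bc$ extends smoothly to $r<0$ with $\bc(t,-r)=\bc(t,r)^*$, and $\Phi=1$ on the axis. Hence $\Phi=|\Phi|e^{2i\theta}$ with $\theta$ smooth and odd in $r$, and
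\begin{equation}
\bc=e^{i\theta}(\bp+ir\bq),
\end{equation}
where the real vectors $\bp$ and $\bq$ are smooth in $(t,r^2)$. The definitions of $\Phi$ and $s$ give
\begin{equation}
\bp\cdot\bq=0,\qquad |\bp|^2+r^2|\bq|^2=1,\qquad s=2r|\bp||\bq| .
\end{equation}

On the axis, $\bq=0$ would mean that the complex line spanned by $\bc$ has zero derivative in $r$. This does not occur. Away from the centers, the component ratio $\rho_1/(w-t_1)$ has a nonzero derivative. At $t_j$ the same holds for $(w-t_j)/\rho_j$, and at infinity for $-\rho_1w'/(1+t_1w')$. So $\bq\ne0$ near the axis.

\emph{Smoothness of $db$.} Using $\bp\cdot\bq=0$, we find $a=d\theta+2r\,\bp\cdot d\bq$. Also $\im(\Phi^*d\Phi)=2(1-s^2)\,d\theta$. Equation~\eqref{sb} therefore gives
\begin{equation}\label{omega}
b=d\theta+\omega,\qquad \omega=\frac{\bp\cdot d\bq}{|\bp||\bq|}.
\end{equation}
The factor $r$ has canceled, and $\omega$ is a smooth one-form in $(t,r^2)$. Thus $db=d\omega$ is smooth up to the boundary of the disk, and so are $u$ and $\varphi$ in Eq.~\eqref{solution}.

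\emph{Smoothness of the Hamiltonian.} Let $(u,\varphi)$ be any solution of Eq.~\eqref{area} that is smooth up to the boundary and has $|u|<1$. Then $d(\lambda-\theta)=\omega+u\,d\varphi$ is smooth in $(t,r^2)$, and hence so is $\lambda-\theta$. Define real orthonormal vectors by $\be_1'+i\be_2'=e^{i(\lambda-\theta)}(\be_1+i\be_2)$. Near the axis $\sqrt{1\pm s}=|\bp|\pm r|\bq|$, so Eq.~\eqref{cprime} becomes $\bc'=e^{i\theta}(|\bp|\be_1'+ir|\bq|\be_2')$. The six-level frame is
\begin{equation}\label{vprime}
v'=\big(|\bp|\,\be_1'\otimes\sigma_0+|\bq|\,\be_2'\otimes i\br\cdot\bs\big)\,e^{i(\theta/r)\,\br\cdot\bs}.
\end{equation}
Every factor is a smooth function of $(\br,t)$, so $H_{\rm AL}=\Omega(1-v'v'^\dagger)$ is smooth on $S^4$.

In each local gauge, $v'$ and the ADHM frame $v$ have the same potential for $r>0$, and by continuity also on the axis. They have the same transition functions $e^{\Lambda J}$. The two connections therefore coincide on $S^4$.

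\subsection{Derivation of the closed form}

Let $\vartheta_j=2\pi j/(n+1)$ for $j=0,\dots,n$, and define
\begin{equation}
\tilde Z_j=\frac{e^{i\vartheta_j/2}}{\sqrt{n+1}}\,\frac{1-\zeta^{n+1}}{\zeta-e^{i\vartheta_j}}
=-\frac{1}{\sqrt{n+1}}\sum_{k=0}^n\zeta^ke^{-i(k+1/2)\vartheta_j}.
\end{equation}
The first expression gives $\tilde Z_j/\tilde Z_0=\rho_j/(w-t_j)$ for $j\ge1$, with the values in Eq.~\eqref{cyclic}. Since $\tilde Z_0\neq0$ for $|\zeta|<1$, the normalized vectors $\tilde{\mathbf Z}$ and $\mathbf Z$ differ only by a gauge transformation. The second expression and the orthogonality of the roots of unity give $|\tilde{\mathbf Z}|^2=G$ and $\tilde{\mathbf Z}^\top\tilde{\mathbf Z}=(n+1)\zeta^n$. As $\tilde{\mathbf Z}$ is holomorphic, $a=\im(\partial_\zeta\ln G\,d\zeta)=\mu\,d\psi$. Together with $\im(\Phi^*d\Phi)=n(1-s^2)\,d\psi$, this proves Eq.~\eqref{B}. For $n=1$, $s=1-2\mu$ and $B=0$. We now take $n\ge2$.

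The weights $\nu_k=\varrho^{2k}/G$ decrease with $k$, so $\mu<n/2$ for $\varrho<1$ and $B\le n/2$. For the lower bound we adapt the usual comparison of trace distance and fidelity~\cite{FvdG}. Put $h_k^\pm=\sqrt{\nu_k}\pm\sqrt{\nu_{n-k}}$. Since $|\Phi|=\sum_k\sqrt{\nu_k\nu_{n-k}}$, we have $\sum_k(h_k^\pm)^2=2\pm2|\Phi|$. The Cauchy-Schwarz inequality gives
\begin{equation}
\frac n2-\mu=\frac12\sum_k\Big(\frac n2-k\Big)h_k^-h_k^+
\le s\left[\frac{\sum_k(n/2-k)^2(h_k^+)^2}{\sum_k(h_k^+)^2}\right]^{1/2}.
\end{equation}
The square root is continuous for $0<\varrho\le1$. It is strictly below $n/2$ there, because $h_1^+>0$ and $|n/2-1|<n/2$. Hence $B>0$ for $0<\varrho\le1$.

Near $\varrho=0$, $B=\varrho^2+O(\varrho^4)$ is a smooth function of $\varrho^2$, so $\xi_1+i\xi_2=\zeta\sqrt{2B/\varrho^2}$ is smooth. Near $\varrho=1$, the angle $\psi$ is smooth in $\mathbf Y$, since $Y_2-iY_1=2\zeta/(1+\varrho^2)$. The gauge-invariant form $\omega=b-\frac12d\arg\Phi=(B-n/2)\,d\psi$ is also smooth there by Eq.~\eqref{omega}. Thus $\xi_1$ and $\xi_2$ are smooth on the closed disk. Finally, Eq.~\eqref{closed} has $u^2\le n/(n+1)<1$ and
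\begin{equation}
d\lambda-u\,d\varphi=\tfrac12(\xi_1d\xi_2-\xi_2d\xi_1)=B\,d\psi=b .
\end{equation}
The preceding subsection then shows that the closed-form Hamiltonian is smooth on $S^4$.

\subsection{A periodic chain of instantons}

Let $\mathbf Z$ have the components $1$ and $\rho/(w-jL)$, $j\in\mathbb Z$. This vector is square summable, and the analysis at finite points of the axis is unchanged, after multiplying by $w-jL$ near the $j$th center. The fields $a$, $\Phi$, and $b$ have period $L$ in $t$. Summing the series gives
\begin{equation}
|\mathbf Z|^2=1+\frac{\pi\rho^2}{Lr}\,\frac{\sinh(2\pi r/L)}{\cosh(2\pi r/L)-\cos(2\pi t/L)},\qquad
\mathbf Z^\top\mathbf Z=1+\frac{\pi^2\rho^2}{L^2\sin^2(\pi w/L)} .
\end{equation}
As $r\to\infty$, these equal $1+\pi\rho^2/Lr$ and $1$, up to terms that are exponentially small together with their derivatives. For holomorphic $\mathbf Z$,
\begin{equation}\label{aZ}
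a=\tfrac12\big(\partial_t\ln|\mathbf Z|^2\,dr-\partial_r\ln|\mathbf Z|^2\,dt\big).
\end{equation}
It follows that $s\sim r^{-1/2}$, $b_t=O(r^{-3/2})$, and $b_r$ is exponentially small. Writing $db=\tilde\beta\,dt\wedge dr$, we obtain $\tilde\beta=O(r^{-5/2})$. Equation~\eqref{area} is solved by
\begin{equation}
\varphi=Kt,\qquad u=u_0+\frac1K\int_0^r\tilde\beta(t,r')\,dr' .
\end{equation}
The integral is bounded. It is smooth in $(t,r^2)$ because $\tilde\beta$ is smooth and odd in $r$ by Eq.~\eqref{omega}.

Choose $K$ to be a multiple of $2\pi/L$, so that $\be_1$ and $\be_2$ are periodic. Over one period $\lambda$ increases by a constant, which depends on $u_0$ through the term $u_0KL$. Some $u_0$ with $|u_0|\le\pi/KL$ makes this constant a multiple of $2\pi$. For large $K$ we also have $|u|<1$. The resulting six-level Hamiltonian is smooth on $\mathbb R^4$ and periodic in $t$, and its Berry connection is the Harrington-Shepard solution.

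\section{Lower bounds on the number of levels}

The doublet defines a rank-two vector bundle $V$ over $S^4$. Up to sign, the change of TN is its second Chern number $c_2(V)$.

\subsection{Three levels}

For $N=2$ the bundle is trivial. For $N=3$ the remaining state defines a line bundle $\ell$ such that $V\oplus\ell$ is trivial. The Whitney sum formula gives $c_2(V)=-c_1(V)c_1(\ell)$, which vanishes because $H^2(S^4)=0$. This proves bound (i).

\subsection{Four levels with time reversal}

The Kramers doublets in four levels form the sphere $\mathbb{HP}^1=S^4$, and their Berry connection is the single instanton on that sphere~\cite{Avron}. For a suitable orientation, its three curvature components are a basis of the self-dual two-forms at every point. A four-level Hamiltonian gives a smooth map $g:\mathbb R^4\to S^4$, and $F$ is the pullback of this curvature.

At any point, choose oriented orthonormal frames in which $dg=\mathrm{diag}(l_1,l_2,l_3,l_4)$ with real $l_i$. The pullback is self-dual exactly when
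\begin{equation}
l_1l_2=l_3l_4,\qquad l_1l_3=l_2l_4,\qquad l_1l_4=l_2l_3 .
\end{equation}
Where $F\ne0$, one of these products is nonzero, so all four $l_i$ are nonzero. Multiplying the equations in pairs then gives $l_1^2=l_2^2=l_3^2=l_4^2$. Thus $g$ is conformal on the open set where $F\ne0$.

Liouville's theorem states that a smooth conformal map from a connected open subset of $\mathbb R^4$ to $S^4$ is the restriction of a M\"obius transformation~\cite{IM}. Such a map has a nonzero derivative throughout $\mathbb R^4$. By continuity, $F\neq0$ on the boundary of each component of the open set, so that component is all of $\mathbb R^4$. The field is therefore a conformal image of the single instanton. This proves bound (ii).

\subsection{Four levels without symmetry}

Suppose that the instanton~\eqref{cyclic} is the Berry connection of a doublet $V\subset\mathbb C^4$. Let $E$ be the six-dimensional manifold of pairs consisting of a point of $S^4$ and a state $\chi$ in its doublet, taken up to phase. Forgetting the point gives a smooth map $\Pi:E\to\mathbb{CP}^3$. The pullback $h$ of the hyperplane class obeys $h^2=-c_2(V)$ and has unit integral over each fiber. Hence $|\deg\Pi|=|\int_Eh^3|=n$.

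Split the tangent space of $E$ into changes of $\chi$ within the doublet and parallel transport along $S^4$. The corresponding changes of $\chi$ in $\mathbb C^4$ are orthogonal. The pullback of the Fubini-Study form is therefore, up to constant factors, the area form of the fiber plus $\langle\chi|F|\chi\rangle$. A nonzero self-dual two-form is nondegenerate. So $\Pi$ is a local diffeomorphism outside the set $\Sigma$ where $\langle\chi|F|\chi\rangle=0$.

We now locate $\Sigma$. On the axis, including infinity, rotational symmetry makes $F$ proportional to the single-instanton curvature. Its coefficient is fixed by $\lim s^2/r^2=4|\bq|^2\ne0$, so $\Sigma$ has no points there. Off the axis, Eq.~\eqref{F} shows that $\langle\chi|F|\chi\rangle=0$ requires both $\langle\chi|\sigma_r|\chi\rangle=0$ and $D\Phi=0$. But
\begin{equation}
D\Phi=\Phi\,[\,d\ln|\Phi|+i(n-2\mu)\,d\psi\,]\ne0\qquad\text{for }0<\varrho<1 .
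\end{equation}
Thus $\Sigma$ lies in the compact three-manifold $\Sigma_0$ defined by $t=0$, $r=1$, and $\langle\chi|\sigma_r|\chi\rangle=0$.

The set $X=\mathbb{CP}^3\setminus\Pi(\Sigma_0)$ is connected and simply connected, because paths and disks in a six-manifold can be moved off the smooth image of a three-manifold. The set removed from $E$ to form $\Pi^{-1}(X)$ is a countable union of smooth images of three-manifolds, since $\Pi$ is locally invertible outside $\Sigma_0$. So $\Pi^{-1}(X)$ is connected as well. Over $X$, the map $\Pi$ is a proper local diffeomorphism and hence a covering. A connected covering of a simply connected space has one sheet, so $n=1$. This proves bound (iii).

\section{Topological number of the final vacuum}

Work at $r>0$ in the gauge~\eqref{Z}. By Eq.~\eqref{vprime} in the chart at infinity, $v'$ tends to the same constant frame as $t\to\pm\infty$. Along a line of fixed $\br$, parallel transport obeys $\partial_t\chi=-a_tJ\chi$. Therefore $U=\exp(-J\int a_t\,dt)$, and Eq.~\eqref{aZ} gives Eq.~\eqref{holonomy}.

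For large $r$, $|a_t|\le\sum_j\rho_j^2r/|w-t_j|^4$, so $f(\infty)=0$. To find $f(0)$, multiply $\mathbf Z$ by $\prod_j(w-t_j)$. This adds $\sum_j\partial_t\arg(w-t_j)$ to $a_t$, and so adds $-n\pi$ to its integral. In the new gauge $a_t$ is smooth, vanishes at $r=0$, and is $O(r/t^2)$ for large $|t|$. Its integral thus tends to zero with $r$, which gives $f(0)=n\pi$. By Eq.~\eqref{hedgehog} the final vacuum has TN $n$. Linear interpolation of $f$ deforms it into the vacuum of the same TN in Ref.~\cite{Li}.

\begin{thebibliography}{99}
\bibitem{JR} R. Jackiw and C. Rebbi, Phys. Rev. Lett. \textbf{37}, 172 (1976).
\bibitem{CDG} C. G. Callan, R. F. Dashen, and D. J. Gross, Phys. Lett. B \textbf{63}, 334 (1976).
\bibitem{BPST} A. A. Belavin, A. M. Polyakov, A. S. Schwartz, and Yu. S. Tyupkin, Phys. Lett. B \textbf{59}, 85 (1975).
\bibitem{tHooft} G. 't Hooft, Phys. Rev. Lett. \textbf{37}, 8 (1976).
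\bibitem{Li} J.-Z. Li \emph{et al.}, \emph{Synthetic topological vacua of Yang-Mills fields in Bose-Einstein condensates}, arXiv:2211.06824.
\bibitem{Avron} J. E. Avron, L. Sadun, J. Segert, and B. Simon, Commun. Math. Phys. \textbf{124}, 595 (1989).
\bibitem{Soo} C. Soo and H.-C. Lin, arXiv:1305.3992.
\bibitem{Hwang} D. Hwang, M. Yu, and G. Y. Cho, arXiv:2608.23556.
\bibitem{Sugawa} S. Sugawa, F. Salces-Carcoba, A. R. Perry, Y. Yue, and I. B. Spielman, Science \textbf{360}, 1429 (2018).
\bibitem{ADHM} M. F. Atiyah, N. J. Hitchin, V. G. Drinfeld, and Yu. I. Manin, Phys. Lett. A \textbf{65}, 185 (1978).
\bibitem{Inoue} T. Inoue, M. Sakamoto, and I. Ueba, arXiv:2104.02311.
\bibitem{NR} M. S. Narasimhan and S. Ramanan, Am. J. Math. \textbf{83}, 563 (1961).
\bibitem{WZ} F. Wilczek and A. Zee, Phys. Rev. Lett. \textbf{52}, 2111 (1984).
\bibitem{Dalibard} J. Dalibard, F. Gerbier, G. Juzeli\=unas, and P. \"Ohberg, Rev. Mod. Phys. \textbf{83}, 1523 (2011).
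\bibitem{Witten} E. Witten, Phys. Rev. Lett. \textbf{38}, 121 (1977).
\bibitem{JNR} R. Jackiw, C. Nohl, and C. Rebbi, Phys. Rev. D \textbf{15}, 1642 (1977).
\bibitem{Atiyah} M. F. Atiyah, \emph{Geometry of Yang-Mills Fields} (Scuola Normale Superiore, Pisa, 1979).
\bibitem{Kato} T. Kato, J. Phys. Soc. Jpn. \textbf{5}, 435 (1950).
\bibitem{AM} M. F. Atiyah and N. S. Manton, Phys. Lett. B \textbf{222}, 438 (1989).
\bibitem{Harland} D. Harland, arXiv:2204.04032.
\bibitem{HS} B. J. Harrington and H. K. Shepard, Phys. Rev. D \textbf{17}, 2122 (1978).
\bibitem{Parmee} C. D. Parmee, M. R. Dennis, and J. Ruostekoski, arXiv:2109.13927.
\bibitem{Whitney} H. Whitney, Duke Math. J. \textbf{10}, 159 (1943).
\bibitem{FvdG} C. A. Fuchs and J. van de Graaf, IEEE Trans. Inf. Theory \textbf{45}, 1216 (1999).
\bibitem{IM} T. Iwaniec and G. Martin, \emph{Geometric Function Theory and Non-linear Analysis} (Oxford University Press, Oxford, 2001).
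\end{thebibliography}

\end{document}
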